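\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{T1}{Theorem 1}
\newtheorem*{C2}{Corollary 2}

\begin{document}
\title{The $A_1$ Subgroups of Parabolics in $G_2$:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} Let $G$ be the simple algebraic group of type $G_2$ over an algebraically closed field of characteristic $p>0$. Stewart proved that the subgroups of type $A_1$ lying in parabolic subgroups of $G$ form two conjugacy classes if $p>2$ and four if $p=2$, and he gave representatives. We give a short proof which uses no cohomology. Such a subgroup is determined by a torus and a single unipotent element, and this element has only two unknown coordinates.}

\section{Introduction}

Let $G=G_2(K)$, where $K$ is algebraically closed of characteristic $p>0$. Throughout, subgroups are closed and parabolic subgroups are proper. Write $\bar L_0$ and $\tilde L_0$ for the derived groups of the standard Levi subgroups belonging to the long and the short simple root respectively. Both are isomorphic to $SL_2(K)$.

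For $p=2$, two more subgroups of type $A_1$ are needed. They come from the subsystem subgroups $A_1\tilde A_1$ and $A_2\cong SL_3(K)$. Let $E$ be the natural module for $SL_2(K)$. Then $Z_1$ is the image of the diagonal map
\[SL_2(K)\to A_1\tilde A_1,\qquad x\mapsto (x,x),\]
and $Z_2$ is the image of the map $SL_2(K)\to A_2$ afforded by $\mathrm{Sym}^2E$.

Our purpose is to give a simpler proof of the main theorem of \cite{stG2}.

\begin{T1} The conjugacy classes of subgroups of type $A_1$ which lie in parabolic subgroups of $G$ are represented, without repetition, by
\begin{itemize}
\item[(i)] $\bar L_0$ and $\tilde L_0$, if $p>2$;
\item[(ii)] $\bar L_0$, $\tilde L_0$, $Z_1$ and $Z_2$, if $p=2$.
\end{itemize}
\end{T1}

Following Serre \cite{serre}, call a subgroup $H$ of $G$ \emph{$G$-completely reducible} ($G$-cr) if every parabolic subgroup containing $H$ has a Levi subgroup containing $H$. We also recover the following consequence from \cite{stG2}, which for $p>3$ is due to Liebeck and Seitz \cite{ls}.

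\begin{C2} A connected reductive subgroup of $G$ fails to be $G$-cr if and only if $p=2$ and it is conjugate to $Z_1$ or $Z_2$.\end{C2}

The proof in \cite{stG2} filters the unipotent radical of a parabolic subgroup by modules and quotes the first cohomology of the simple $SL_2$-modules. It then constructs a two-parameter family of complements by checking the Steinberg relations, and shows level by level that the family is exhaustive. The account in \cite{thesis} rests on the general theory of non-abelian cohomology. None of these steps is needed here. We bound the number of classes from above by looking at one root subgroup of the given $A_1$; this takes one commutator relation, applied twice. The listed groups attain the bound, so no complement has to be constructed.

Several ingredients are borrowed. The reduction to a Borel subgroup (Lemma \ref{borel}) is a classical completeness argument. It appears in nearly this form in Lond and Martin \cite[\S2]{lm}, and its cohomological counterparts are in \cite{cpsv} and \cite{stH1}. As we recall it, Lond's thesis \cite{lond} also calculates cocycles for $SL_2$ from their values on a Borel subgroup. The conjugating elements in Lemma \ref{long} are those of \cite[\S3]{stG2}, as is the idea of using a small module to place $Z_1$ in a parabolic subgroup and to tell the classes apart. What we add is the normal form of Lemma \ref{form}, obtained directly from weights, and the count which combines these ingredients. Everything is proved below from textbook structure theory \cite{ca,hum} and the fact that $G$ has a six-dimensional irreducible module when $p=2$. The further applications in \cite{stG2}, to all semisimple subgroups and to finite groups, are not reconsidered.

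\section{Preliminaries}

Fix a maximal torus and a Borel subgroup $B$ containing it. Let $\alpha_1$ be the short and $\alpha_2$ the long simple root. The other positive roots are
\[\alpha_3=\alpha_1+\alpha_2,\quad \alpha_4=2\alpha_1+\alpha_2,\quad \alpha_5=3\alpha_1+\alpha_2,\quad \alpha_6=3\alpha_1+2\alpha_2.\]
Let $U_{\pm i}=\{x_{\pm i}(c):c\in K\}$ be the root subgroup for $\pm\alpha_i$, and put $h_j(t)=\alpha_j^\vee(t)$. Then $h_j(t)x_i(c)h_j(t)^{-1}=x_i(t^{n}c)$ with $n=\langle\alpha_i,\alpha_j^\vee\rangle$. We need the following values.
\begin{equation}\label{pairings}
\begin{array}{c|rrrrrr}
 &\alpha_1&\alpha_2&\alpha_3&\alpha_4&\alpha_5&\alpha_6\\ \hline
\alpha_1^\vee&2&-3&-1&1&3&0\\
\alpha_2^\vee&-1&2&1&0&-1&1\\
\alpha_4^\vee&1&0&1&2&3&3
\end{array}
\end{equation}
Two non-opposite root subgroups commute if the sum of their roots is not a root. For two short roots at an angle of $\pi/3$, Chevalley's commutator formula \cite[5.2.2]{ca} has a single term, with coefficient $\pm3$. So when $p=2$,
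\begin{equation}\label{comm}
\begin{aligned}
x_4(c)x_1(d)&=x_1(d)x_4(c)x_5(cd),\\
x_4(c)x_3(d)&=x_3(d)x_4(c)x_6(cd).
\end{aligned}
\end{equation}

For $j\in\{1,2\}$ let $P_j=\langle B,U_{-j}\rangle$. Once $j$ is fixed, we write $P=P_j=LQ$ for the standard Levi decomposition, $\pi:P\to L$ for the projection, and $L_0=L'=\langle U_j,U_{-j}\rangle$. Thus $L_0=\tilde L_0$ for $j=1$ and $L_0=\bar L_0$ for $j=2$. The torus $S=h_j(K^\times)$ is maximal in $L_0$, and $B_0=SU_j$ is a Borel subgroup of $L_0$.

A bijective homomorphism of algebraic groups need not be an isomorphism. It does, however, match up the closed connected subgroups of the two groups, and hence their Borel subgroups.

\begin{lemma}\label{borel} Let $X$ and $Y$ be subgroups of $P$, each mapped bijectively onto $L_0$ by $\pi$. If $X\cap\pi^{-1}(B_0)=Y\cap\pi^{-1}(B_0)$, then $X=Y$.\end{lemma}

\begin{proof} The group $D=\{(x,y)\in X\times Y:\pi(x)=\pi(y)\}$ maps bijectively onto $L_0$. So $D$ is connected, and the preimage $C$ of $B_0$ is a Borel subgroup of $D$. By hypothesis $C$ consists of pairs $(b,b)$. Hence the morphism $D\to G$, $(x,y)\mapsto xy^{-1}$, factors through the complete connected variety $D/C$. As $G$ is affine, this morphism is constant, so $x=y$ for all $(x,y)\in D$.\end{proof}

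The next lemma supplies the lower bound for the number of classes.

\begin{lemma}\label{four} The groups $\bar L_0$ and $\tilde L_0$ are not conjugate. If $p=2$, then $\bar L_0$, $\tilde L_0$, $Z_1$ and $Z_2$ are pairwise non-conjugate, and each lies in a parabolic subgroup.\end{lemma}

\begin{proof} By (\ref{pairings}), a maximal torus of $\bar L_0$ has five distinct weights on the Lie algebra of $G$, while one of $\tilde L_0$ has seven. This gives the first statement.

Let $p=2$. The irreducible $G$-module $V$ of highest weight $\alpha_4$ has dimension $6$ (see \cite{lu}), so its weights are the six short roots. The stabiliser of the highest weight line is $P_2$. The orbit of this line in $\mathbb P(V)$ is therefore closed of dimension $\dim G/P_2=5$, and so is the whole of $\mathbb P(V)$. Thus any subgroup fixing a non-zero vector of $V$ lies in a conjugate of $P_2$.

Take $A_1\tilde A_1=\langle U_{\pm2},U_{\pm4}\rangle$, and let $A_2$ be generated by the long root subgroups. For either group, sorting the weights of $V$ into cosets of its root lattice splits $V$ into two submodules. The weights are sorted as $\{\pm\alpha_1,\pm\alpha_3\}$, $\{\pm\alpha_4\}$ for $A_1\tilde A_1$, and as $\pm\{\alpha_4,-\alpha_1,-\alpha_3\}$ for $A_2$. Each set is a single orbit of the relevant Weyl group, so the summands are irreducible. Reading off their highest weights gives
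\[V\downarrow A_1\tilde A_1=(E\otimes E)\oplus(K\otimes E^{(2)}),\qquad V\downarrow A_2=N\oplus N^*,\]
where $E^{(2)}$ is the Frobenius twist of $E$ and $N$ is the natural module for $SL_3(K)$. Since $\tilde L_0$ is conjugate to $\tilde A_1$, we obtain the restrictions below. The last two columns give the dimensions of the fixed spaces of $X$ and of any non-identity unipotent element $u\in X$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$X$ & $V\downarrow X$ & $\dim V^X$ & $\dim V^u$\\
\hline
$\bar L_0$ & $E\oplus E\oplus K\oplus K$ & $2$ & $4$\\
$\tilde L_0$ & $E\oplus E\oplus E^{(2)}$ & $0$ & $3$\\
$Z_1$ & $(E\otimes E)\oplus E^{(2)}$ & $1$ & $3$\\
$Z_2$ & $\mathrm{Sym}^2E\oplus(\mathrm{Sym}^2E)^*$ & $1$ & $4$\\
\hline
\end{tabular}
\end{center}

The first two rows are clear. For the third, $E\otimes E\cong\mathrm{End}(E)$, in which $SL_2(K)$ centralises only the scalars and $u$ has a two-dimensional centraliser. For the fourth, let $e,f$ be the standard basis of $E$. The diagonal torus fixes just a line in $\mathrm{Sym}^2E$ and just a line in its dual. The first line is spanned by $ef$, which $SL_2(K)$ does not fix. The second is fixed, because $\mathrm{Sym}^2E/\langle e^2,f^2\rangle$ is a trivial module. Finally, $u$ acts as an involution on each of these three-dimensional modules, so it fixes exactly a plane in each.

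The four pairs of dimensions are distinct, so no two of the groups are conjugate. Both $Z_1$ and $Z_2$ fix a non-zero vector, so they lie in conjugates of $P_2$. The groups $\bar L_0$ and $\tilde L_0$ lie in parabolic subgroups by definition.\end{proof}

\section{Subgroups of parabolics: proof of Theorem 1}

Let $X$ be a subgroup of type $A_1$ in a parabolic subgroup of $G$. As $X$ is not soluble, we may assume that $X\leq P=P_j$ with $j\in\{1,2\}$. The normal unipotent subgroup $X\cap Q$ of $X$ is trivial. Also $X$ is perfect and of dimension $3$, so $\pi$ maps $X$ bijectively onto $L_0$. Now $X\leq L_0Q$, and $S$ is a maximal torus of $L_0Q$. After conjugating in $P$, we may therefore assume that $S\leq X$.

For $t\in K$, let $u(t)$ be the unique element of $X$ with $\pi(u(t))=x_j(t^2)$.

\begin{lemma}\label{form} There are $a,b\in K$ such that, for all $t\in K$,
\[u(t)=\begin{cases} x_1(t^2)\,x_4(at)\,x_5(bt^3)&\text{if } j=1,\\ x_2(t^2)\,x_3(at)\,x_6(bt)&\text{if } j=2.\end{cases}\]
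Among the subgroups of type $A_1$ in $P$ which contain $S$, the group $X$ is determined by $(a,b)$. In particular, $X=L_0$ if $a=b=0$.\end{lemma}

\begin{proof} Put $U=X\cap U_jQ=\{u(t):t\in K\}$. Then $SU=X\cap\pi^{-1}(B_0)$ is a Borel subgroup of $X$ with unipotent radical $U$. Identify $U$ with the additive group of $K$, so that $h_j(t)$ acts on it as multiplication by $t^m$ for some integer $m$.

The group $U_jQ$ is, as a variety, the product of $U_1,\dots,U_6$ in any order. We put $U_j$ first and the others in increasing order. The coordinates of an element $c\in U$ in this product are polynomials $f_i(c)$ satisfying
\[f_i(0)=0,\qquad f_i(t^mc)=t^{n_i}f_i(c),\qquad\text{where } n_i=\langle\alpha_i,\alpha_j^\vee\rangle.\]
So if $f_i\neq0$, then $\deg f_i>0$ and $m\deg f_i=n_i$. Taking $i=j$ shows that $m>0$. Hence $f_i=0$ unless $n_i>0$, and (\ref{pairings}) gives the stated form of $u(1)$. For $t\neq0$ we have $u(t)=h_j(t)u(1)h_j(t)^{-1}$, since both sides lie in $X$ and have the same image under $\pi$. Together with $u(0)=1$, this gives the formula.

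The pair $(a,b)$ thus determines $SU$, and so it determines $X$ by Lemma \ref{borel}. The pair belonging to $L_0$ is $(0,0)$.\end{proof}

\begin{lemma}\label{short} If $p>2$ or $j=1$, then $X=L_0$.\end{lemma}

\begin{proof} By definition $u(-1)=u(1)$. If $p>2$, this forces $a=b=0$.

Let $p=2$ and $j=1$. Then $u(s)u(t)=u(s+t)$, as both sides have image $x_1(s^2+t^2)$ under $\pi$. Comparing $U_5$-coordinates by means of (\ref{comm}) gives
\[ast^2+b(s^3+t^3)=b(s+t)^3\qquad\text{for all } s,t\in K.\]
The coefficient of $s^2t$ shows that $b=0$, and then $a=0$.\end{proof}

\begin{lemma}\label{long} If $p=2$ and $j=2$, then after conjugating $X$ in $P$ we may take $(a,b)$ to be $(0,0)$, $(1,0)$ or $(0,1)$.\end{lemma}

\begin{proof} The elements $x_4(c)$ and $h_4(d)$ of $P$ centralise $L_0$. Conjugation by either of them therefore preserves the conditions $S\leq X$ and $\pi(u(1))=x_2(1)$. By (\ref{comm}) and (\ref{pairings}), their effects on $u(1)=x_2(1)x_3(a)x_6(b)$ are respectively
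\[(a,b)\mapsto(a,\,b+ac)\qquad\text{and}\qquad(a,b)\mapsto(da,\,d^3b).\]
If $a\neq0$, take $c=b/a$ and then $d=1/a$. If $a=0$ and $b\neq0$, take $d$ with $d^3=1/b$.\end{proof}

{\it Proof of Theorem 1:}

By Lemmas \ref{form}--\ref{long}, there are at most two conjugacy classes of subgroups $X$ if $p>2$. If $p=2$ there are at most four: one arising from $P_1$ and at most three from $P_2$. In each case Lemma \ref{four} shows that the groups listed in the theorem provide that many distinct classes. So they represent all the classes, each exactly once.\hfill$\square$

\section{Complete reducibility: proof of Corollary 2}

Let $p=2$. Each of $Z_1$ and $Z_2$ lies in a parabolic subgroup. Neither lies in a Levi subgroup of one, since it would then be conjugate to $\bar L_0$ or $\tilde L_0$. So they are not $G$-cr. Moreover, the bound of four classes is attained. Hence the pairs $(1,0)$ and $(0,1)$ of Lemma \ref{long} both occur, and between them they give the classes of $Z_1$ and $Z_2$.

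Now let $p$ be arbitrary, and let $H$ be a connected reductive subgroup of a parabolic subgroup $P$. If $p=2$, assume that $H$ is not conjugate to $Z_1$ or $Z_2$. We must show that $H$ lies in a Levi subgroup of $P$.

This is clear if $H$ is a torus. Otherwise we may take $P=P_j$. Since $H\cap Q=1$, the derived group $H'$ has type $A_1$ and $\pi(H')=L_0$. If $H=H'$, then $H$ is $P$-conjugate to $L_0$ by Lemmas \ref{form}--\ref{long} and the first paragraph. If $H\neq H'$, then the non-trivial torus $Z(H)^\circ$ projects onto $Z(L)^\circ$, so it is a maximal torus of $Z(L)^\circ Q$. After conjugating by an element of $Q$ we have $Z(H)^\circ=Z(L)^\circ$, and then $H\leq C_G(Z(L)^\circ)=L$. This proves Corollary 2.

\end{document}
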